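# An elementary proof of the Bucataru–Muzsnay theorem on projective metrizability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bucataru and Muzsnay proved that the projective metrizability operator of a spray has involutive symbol, and that one curvature condition is the only obstruction to its formal integrability. We give a short, self-contained proof. In suitable coordinates the obstruction is the exterior derivative of a 2-form with linear coefficients, and when it vanishes the second-order lift is given by a formula. The system is then equivalent to $n$ commuting evolution equations, which gives formal integrability without Spencer theory or the Cartan–Kähler theorem.

## 1. Statement and background

### Notation

Let $M$ be a smooth $n$-manifold and let $(x,y)$ be induced coordinates on $T_0M=TM\setminus\{0\}$. Write $\partial_i=\partial/\partial x^i$ and $V_i=\partial/\partial y^i$. Repeated indices are summed. Let $S=y^i\partial_i-2G^lV_l$ be a spray, so that the $G^l$ are positively 2-homogeneous in $y$. Put
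$$
N^l_i=V_iG^l,\qquad H_i=\partial_i-N^l_iV_l,\qquad R^l_{ij}=H_jN^l_i-H_iN^l_j,\qquad \Phi^l_j=y^iR^l_{ij}.
$$
The spray is *flat* if $R=0$. It is *isotropic* if $\Phi^l_j=\lambda\delta^l_j+\eta_jy^l$ for some functions $\lambda,\eta_j$.

The *projective metrizability operator* $P=(\mathcal L_{\mathbb C},d_J,d_h)$, called $P_1$ in [1], acts on semi-basic 1-forms $\theta=\theta_j(x,y)\,dx^j$ by
$$
\mathcal L_{\mathbb C}\theta=y^iV_i\theta_j\,dx^j,\qquad
d_J\theta=V_i\theta_j\,dx^i\wedge dx^j,\qquad
d_h\theta=H_i\theta_j\,dx^i\wedge dx^j .
$$
We also need
$$
d_R\theta=\tfrac12R^l_{ij}\,V_l\theta_k\;dx^i\wedge dx^j\wedge dx^k .
$$
These are intrinsic operators, and the formulas hold in every induced chart.

Given $u\in T_0M$, write $O(k)$ for a quantity whose derivatives of order $0,\dots,k-1$ vanish at $u$. The space $\mathcal R^k_u$ of *solutions of order $k$* consists of the $k$-jets at $u$ of forms $\theta$ with $P\theta=O(k)$. The jets that also satisfy $\theta=O(k)$ form the *symbol space* $g^k_u$.

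The operator is *formally integrable* if, for all $k\ge1$, the $\mathcal R^k_u$ form a vector bundle and $\mathcal R^{k+1}_u\to\mathcal R^k_u$ is onto. Its symbol is *involutive* if at every $u$ some basis $e_1,\dots,e_{2n}$ of $T_u(T_0M)$ passes Cartan's test:
$$
\dim g^2_u=\sum_{m=0}^{2n}\dim\{\,j^1_u\theta\in g^1_u:\ e_i(\theta_j)=0\text{ for all }i\le m\text{ and all }j\,\}. \tag{1}
$$

### The results

The main theorem of [1] consists of Theorems 4.2 and 4.3 there, together with the conclusion drawn from them by the Cartan–Kähler theorem.

**Theorem A.** *Let $S$ be any smooth spray.*

1. *A first-order solution $j^1_u\theta$ lifts to a second-order solution if and only if $(d_R\theta)_u=0$.*
2. *The symbol of $P$ is involutive.*
3. *$P$ is formally integrable if and only if $d_R$ vanishes on all first-order solutions. If this holds and $S$ is analytic, then every solution of finite order is the jet of a local analytic solution.*

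We also prove the geometric results that accompany it, namely Theorem 3.8 and §5.1 of [1].

A *Finsler function* on an open conic subset of $T_0M$ is a smooth, positive, positively 1-homogeneous function $F$ with $(V_iV_jF^2)$ nondegenerate. Its *geodesic spray* $S_F$ is defined by $S_F(V_jF^2)=\partial_jF^2$. The spray $S$ is *projectively metrizable* on that subset if, for some such $F$, the difference $S-S_F$ is pointwise a multiple of $y^iV_i$. This is the classical condition for two sprays to have the same oriented geodesics [10].

**Theorem B.**

1. *$S$ is projectively metrizable on $T_0M$, or on an open conic subset, if and only if there is a semi-basic 1-form $\theta$ on that set with*
$$P\theta=0,\qquad y^i\theta_i>0,\qquad \operatorname{rank}d\theta=2n-2.$$
2. *$d_R$ vanishes on all first-order solutions if and only if $S$ is isotropic. This includes all flat sprays, and all sprays when $n\le2$.*
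3. *If these conditions hold and $S$ is analytic, then $S$ is projectively metrizable on a conic neighbourhood of every $u\in T_0M$.*

### Previous proofs

The proof in [1] first develops a decomposition formula for covariant Frölicher–Nijenhuis derivations and a calculus of almost semi-basic forms. It identifies the cokernel of the prolonged symbol by means of a five-component map. It then evaluates the connecting morphism of the snake lemma with an auxiliary linear connection, and finally invokes the Cartan–Kähler theorem.

Milkovszki and Muzsnay [2] treat the equivalent second-order Rapcsák system by the same method. Yang [4, §4] works in components with a related operator, also within Spencer's theory. I know of no proof of Theorem A outside that framework.

Metrizability of the special classes in Theorem B was proved earlier, by other methods, by Matsumoto [8] for $n=2$ and by Crampin [6, 7] for flat and isotropic sprays. Crampin, Mestdag and Saunders [5] give a multiplier form of the metrizability conditions. Those results concern actual solutions and do not give the statements about jets for arbitrary sprays.

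### What is new

The contribution is a simpler proof of Theorem A, contained in §§2–5.

* The cokernel computation, the snake lemma, the auxiliary connection and the lemmas on derivations are replaced by one identity, (4), and an explicit lift, (5).
* A two-line argument with symmetric polynomials solves the system for half of the first derivatives. It also proves the independence of the linear conditions in Cartan's test, which is stated without details in [1].
* The Cartan–Kähler theorem is replaced by the observation that the solved equations commute.

Several ingredients are borrowed. The count of $\dim g^2_u$ and the basis used in Cartan's test come from [1]. Correcting $\theta$ by a primitive of a closed 2-form on $M$ is an idea used for actual solutions in [5, §5]. Solving commuting equations one variable at a time is classical. The computation for Theorem B(1) is Rapcsák's [9], in the form given in [5, §4]. The "only if" part of Theorem B(2) is not in [1], but is noted in the introduction of [3].

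The only existence theorem used, and only for the analytic assertions, is the linear Cauchy–Kovalevskaya theorem:

> If the matrices $A^j(z,t)$ and the vector $\varphi(z)$ are analytic near $0$, then the unique formal power series solution of $\partial_t\psi=A^j\partial_{z^j}\psi$, $\ \psi|_{t=0}=\varphi$, converges near $0$.

## 2. Adapted coordinates

Fix $u\in T_0M$ and choose a chart with $x(u)=0$ and $y(u)=(0,\dots,0,1)$. Put $\Gamma^l_{ij}=V_iV_jG^l(u)$ and make the substitution
$$\bar x^l=x^l+\tfrac12\Gamma^l_{ij}x^ix^j .$$
It leaves $y$ unchanged over $x=0$. By the geodesic equation $\ddot x^l=-2G^l$, it replaces $G^l(0,y)$ by $G^l(0,y)-\frac12\Gamma^l_{ij}y^iy^j$.

We may therefore assume $V_jN^l_i(u)=0$. Euler's identity $N^l_i=y^jV_jN^l_i$ then gives $N^l_i(u)=0$. Hence there are constants $c^l_{ik}$ with
$$
N^l_i=c^l_{ik}x^k+O(2),\qquad R^l_{ik}(u)=c^l_{ik}-c^l_{ki}. \tag{2}
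$$

Describe a 1-jet at $u$ by
$$p_j=\theta_j(u),\qquad a_{ij}=\partial_i\theta_j(u),\qquad b_{ij}=V_i\theta_j(u).$$
It is a first-order solution exactly when
$$
a_{ij}=a_{ji},\qquad b_{ij}=b_{ji},\qquad b_{nj}=0. \tag{3}
$$

## 3. The obstruction: proof of Theorem A(1)

Let $(p,a,b)$ satisfy (3). Write $d_x$ for the exterior derivative in $x$, with $y$ held fixed. By (2), every $\theta$ with this 1-jet satisfies
$$
d_h\theta=d_x\theta-\beta+O(2),\qquad\text{where}\quad \beta=c^l_{ik}b_{lj}\,x^k\,dx^i\wedge dx^j. \tag{4}
$$
The form $\beta$ has linear coefficients. By (2) again, its differential is the constant form
$$
d\beta=c^l_{ik}b_{lj}\,dx^k\wedge dx^i\wedge dx^j=-(d_R\theta)_u .
$$

Suppose the jet lifts. Then $d_x\theta-\beta=O(2)$ for some such $\theta$. Applying $d_x$ and evaluating at $u$ gives $d\beta=0$.

Conversely, suppose $d\beta=0$. Let $X=x^i\partial_i$ and $\alpha=\frac13 i_X\beta$. The coefficients of $\alpha$ are homogeneous quadratics in $x$, and $d\alpha=\frac13\mathcal L_X\beta=\beta$. Define
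$$
\theta=\bigl(p_j+a_{ij}x^i+V_jf\bigr)\,dx^j+\alpha,
\qquad\text{where}\quad f(y)=\frac{b_{ik}\,y^iy^k}{2y^n}. \tag{5}
$$

By (3), the numerator of $f$ involves only $y^1,\dots,y^{n-1}$, which vanish at $u$. Thus $f=\frac12b_{ik}y^iy^k+O(3)$, and $\theta$ has the 1-jet $(p,a,b)$.

The coefficients of $\theta$ are 0-homogeneous in $y$, and $V_i\theta_j=V_iV_jf$ is symmetric. So $\mathcal L_{\mathbb C}\theta=0$ and $d_J\theta=0$ identically. Since $a$ is symmetric, $d_x\theta=d\alpha=\beta$, and (4) gives $d_h\theta=O(2)$. Hence $j^2_u\theta$ is the required lift. ∎

## 4. The solved form: proof of Theorem A(2)

Introduce coordinates centred at $u$ by
$$z^i=x^i,\qquad w^i=y^i-x^{i+1}\quad(i<n),\qquad w^n=y^n-1 .$$
Then $\partial_{w^i}=V_i$ and $\partial_{z^i}=\partial_i+V_{i-1}$, where $V_0=0$. Regard $\theta$ as a column of $n$ functions.

**Lemma.** *On a neighbourhood $U$ of $u$, multiplication by an invertible matrix of functions turns $P\theta=0$ into*
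$$
D_i\theta:=\partial_{w^i}\theta-A^j_i(z,w)\,\partial_{z^j}\theta=0,\qquad i=1,\dots,n. \tag{6}
$$
*The $n\times n$ matrices $A^j_i$ are smooth, and analytic if $S$ is.*

*Proof.* The system $P\theta=0$ has $n+2\binom n2=n^2$ scalar equations and no terms of order zero. It therefore reads $K\,\partial_w\theta+L\,\partial_z\theta=0$, with square matrices $K,L$ of size $n^2$. It suffices to show that $K(u)$ is injective.

An element of its kernel is the array $b$ of a pair $(a,b)$ satisfying (3) and
$$\partial_{z^i}\theta_j(u)=a_{ij}+b_{i-1,j}=0\qquad(b_{0j}:=0).$$
Form the symmetric polynomials $a(s,t)=\sum a_{ij}s^it^j$ and $b(s,t)=\sum b_{ij}s^it^j$. Since $b_{nj}=0$, the last equations say that $a+sb=0$. Exchanging $s$ and $t$ gives $a+tb=0$. Thus $(s-t)b=0$, and $b=0$. ∎

Multiplication by an invertible matrix does not change the spaces $\mathcal R^k$. By (6), the $n^2$ numbers $\partial_{z^i}\theta_j(u)$ are linear coordinates on $g^1_u$. For the basis $\partial_{z^1},\dots,\partial_{z^n},\partial_{w^1},\dots,\partial_{w^n}$, the right side of (1) is therefore
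$$\sum_{m=0}^n n(n-m)=\frac{n^2(n+1)}2 .$$

For the left side, let $\theta=O(2)$. Then
$$P\theta=(V_n\theta_j\,dx^j,\ d_J\theta,\ d_x\theta)+O(2).$$
Differentiate once at $u$ and consider the three arrays
$$\partial_i\partial_j\theta_k(u),\qquad \partial_iV_j\theta_k(u),\qquad V_iV_j\theta_k(u).$$
The conditions from $d_J$ and $d_x$, together with the equality of mixed partials, say that each array is symmetric in two pairs of indices, that is, totally symmetric. The remaining condition says that the last two arrays vanish when an index equals $n$. Hence
$$
\dim g^2_u=\binom{n+2}3+2\binom{n+1}3=\frac{n^2(n+1)}2, \tag{7}
$$
and (1) holds. ∎

## 5. Integrability: proof of Theorem A(3)

The curvature condition is necessary by part (1). Assume that it holds.

For $v\in U$, let $\rho_k$ send a jet in $\mathcal R^k_v$ to its pure $z$-derivatives of orders $0,\dots,k$. The target of $\rho_k$ has dimension $n\binom{n+k}k$. The map is injective: differentiating (6) expresses any derivative that involves $w$ through derivatives of no higher order with fewer $w$-differentiations.

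**The operators $D_i$ commute.** By part (1), the map $\mathcal R^2_v\to\mathcal R^1_v$ is onto, and its kernel is $g^2_v$. By (6), and by (7), which holds at every point,
$$
\dim\mathcal R^2_v=(n+n^2)+\frac{n^2(n+1)}2=n\binom{n+2}2 .
$$
So $\rho_2$ is bijective.

By the form of (6), the commutator $[D_i,D_j]$ has order at most two and involves only $z$-derivatives. It annihilates every jet in $\mathcal R^2_v$, because such a jet has $D_j\theta=O(2)$ at $v$ for all $j$. Since $\rho_2$ is onto, all coefficients of $[D_i,D_j]$ vanish at $v$. Thus $[D_i,D_j]=0$ on $U$.

**Solving one variable at a time.** Work with formal power series at $u$, and let $\theta^{(0)}(z)$ be arbitrary. For $m=1,\dots,n$, set $w^{m+1}=\dots=w^n=0$ in the coefficients of $D_1,\dots,D_m$. These operators still commute, since they do not differentiate in those variables. The problem
$$
D_m\theta^{(m)}=0,\qquad \theta^{(m)}\big|_{w^m=0}=\theta^{(m-1)}
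$$
has a unique formal solution $\theta^{(m)}(z,w^1,\dots,w^m)$, by recursion on the powers of $w^m$.

For $i<m$, the series $D_i\theta^{(m)}$ is annihilated by $D_m$, and by induction it vanishes at $w^m=0$. By uniqueness it is zero. Hence $\theta^{(n)}$ is a formal solution of (6) that equals $\theta^{(0)}$ at $w=0$.

It follows that every $\rho_k$ is bijective at $u$, and that every element of $\mathcal R^k_u$ is the truncation of a formal solution. So $\mathcal R^{k+1}_u\to\mathcal R^k_u$ is onto, and $\dim\mathcal R^k_u=n\binom{n+k}k$. As $u$ was arbitrary, $\mathcal R^k$ is the kernel of a bundle map of constant rank, hence a vector bundle. Thus $P$ is formally integrable.

If $S$ is analytic, take $\theta^{(0)}$ to be a polynomial with the prescribed $z$-derivatives. Each $\theta^{(m)}$ then converges by the Cauchy–Kovalevskaya theorem. ∎

This completes the proof of the main theorem.

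## 6. The geometric consequences: proof of Theorem B

**Part (1).** If $\mathcal L_{\mathbb C}\theta=0$ and $d_J\theta=0$, then $F=y^i\theta_i$ is 1-homogeneous and
$$V_jF=\theta_j+y^iV_i\theta_j=\theta_j .$$
Conversely, for any 1-homogeneous $F$, the form with coefficients $\theta_j=V_jF$ satisfies these two equations and $y^i\theta_i=F$.

For such a pair put $B_{ij}=V_iV_jF$ and $E_j=S\theta_j-\partial_jF$. Using $y^iB_{ij}=0$ and $y^iH_i=S$, and differentiating $E_j$, we obtain
$$
E_j=y^i(H_i\theta_j-H_j\theta_i),\qquad
V_iE_j=S(B_{ij})+\partial_i\theta_j-\partial_j\theta_i-2N^l_iB_{lj}.
$$
The second formula gives $V_iE_j-V_jE_i=2(H_i\theta_j-H_j\theta_i)$. Hence $d_h\theta=0$ if and only if $E=0$. In that case
$$d\theta=B_{ij}\,(dy^i+N^i_k\,dx^k)\wedge dx^j,$$
so $\operatorname{rank}d\theta=2\operatorname{rank}B$.

Suppose $F>0$. The splitting $\mathbb R^n=\mathbb Ry\oplus\ker\theta$ is orthogonal for the form
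$$\tfrac12V_iV_jF^2=FB_{ij}+\theta_i\theta_j .$$
This form equals $F^2$ on $(y,y)$ and equals $FB$ on $\ker\theta$. So $F$ is a Finsler function exactly when $\operatorname{rank}B=n-1$, that is, when $\ker B=\mathbb Ry$.

Finally, let $F$ be a Finsler function. Contracting $S_F(V_jF^2)=\partial_jF^2$ with $y^j$ gives $S_FF=0$, and hence $S_F\theta_j=\partial_jF$. Therefore
$$E_j=(S-S_F)\theta_j=-2(G^l-G^l_F)B_{lj}.$$
This vanishes exactly when $G-G_F$ is a multiple of $y$. Together these equivalences prove both directions.

**Part (2).** We first derive the standard identity
$$3R^l_{ij}=V_i\Phi^l_j-V_j\Phi^l_i . \tag{8}$$
In the coordinates of §2 we have $V_kR^l_{ij}=\partial_jV_kV_iG^l-\partial_iV_kV_jG^l$ at $u$. The cyclic sum of this expression over $i,j,k$ is zero. Contracting that sum with $y^k$ and using $y^kV_kR^l_{ij}=R^l_{ij}$ gives (8).

Let $S$ be isotropic, put $\xi_i=V_i\lambda-\eta_i$, and let $b$ satisfy (3). Then (8) and $y^lb_{lk}=0$ give
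$$3R^l_{ij}b_{lk}=\xi_ib_{jk}-\xi_jb_{ik}.$$
The alternation of the right side vanishes because $b$ is symmetric. So $(d_R\theta)_u=0$.

Conversely, suppose $d_R$ vanishes on all first-order solutions. Take $b=\nu\otimes\nu$, where $\nu$ is any covector with $\nu(y)=0$. Contracting $(d_R\theta)_u=0$ with $y$ gives $(\nu\circ\Phi)\wedge\nu=0$. Every nonzero covector annihilating $y$ is thus an eigenvector of the transpose of $\Phi$, so they all have the same eigenvalue $\lambda$. Hence $\Phi-\lambda\,\mathrm{Id}$ takes values in $\mathbb Ry$. Since $\Phi y=0$, we have $\operatorname{tr}\Phi=(n-1)\lambda$, so $\lambda$ and $\eta$ are smooth for $n\ge2$. For $n=1$ we have $\Phi=0$. Thus $S$ is isotropic.

If $R=0$ or $n\le2$, the semi-basic 3-form $d_R\theta$ vanishes trivially.

**Part (3).** Take the first-order solution
$$p=(0,\dots,0,1),\qquad a=0,\qquad b=\operatorname{diag}(1,\dots,1,0).$$
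By Theorem A(3), it is the jet of an analytic solution $\theta$ on a convex coordinate neighbourhood of $u$. The $\theta_j$ are constant along rays in $y$, so $\theta$ extends to a solution on a conic neighbourhood.

At $u$ we have $F=y^i\theta_i=1$ and $\frac12V_iV_jF^2=\delta_{ij}$. On a smaller conic neighbourhood, $F$ is therefore a Finsler function with positive definite metric tensor. By part (1), it projectively metrizes $S$ there. ∎

**Remark.** The local statement in Theorem B(3) is what the argument of [1, §5.1] establishes, and it has no global analogue. For $n\ge2$, the compact manifold $(\mathbb R^n\setminus\{0\})/(x\sim2x)$ carries the flat analytic spray of straight lines, and no geodesic joins $[x]$ to $[-x]$. By the Hopf–Rinow theorem, these cannot be the geodesics of a Finsler metric on that manifold.
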